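\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\less}{\setminus}
\newcommand{\claim}[2]{\medskip\noindent(#1)\ \ #2\par\medskip}

\begin{document}
\title{Coloring graphs with no $K_8$ immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abu-Khzam and Langston conjectured that every graph with no $K_t$ immersion is $(t-1)$-colorable. This immersion analogue of Hadwiger's conjecture is known for $t\le7$, where minimum degree $t-1$ already forces a $K_t$ immersion. That degree statement is false for every $t\ge8$. We settle the first open case of the conjecture: every graph with no $K_8$ immersion is $7$-colorable. Like Rolek and Song for forbidden minors, we combine an extremal theorem with Kempe chains in the neighborhood of a vertex of minimum degree. The extremal theorem is new and best possible. It states that minimum degree eight forces a $K_8$ immersion, and it answers the case $t=8$ of a question of Dvo\v{r}\'ak and Yepremyan. No computer is used.
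\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges; \emph{multigraphs} may have parallel edges. A multigraph $G$ has a \emph{$K_t$ immersion} if it has $t$ distinct vertices, called \emph{branch vertices}, and $\binom t2$ edge-disjoint paths, one joining each pair of branch vertices. The immersion is \emph{strong} if no branch vertex is internal to one of these paths.

We study the following analogue of Hadwiger's conjecture, due to Abu-Khzam and Langston~\cite{AL}. Its version for strong immersions was proposed in 1989 by Lescure and Meyniel~\cite{LM}.

\begin{conj}\label{conj}
For every integer $t\ge2$, every graph with no $K_t$ immersion is $(t-1)$-colorable.
\end{conj}

For $t\le4$ this follows from the corresponding statement for subdivisions~\cite{Dirac}. The other known cases follow from a theorem on minimum degree, whose cases $t=5,6$ go back to~\cite{LM}.

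\begin{thm}[DeVos, Kawarabayashi, Mohar and Okamura~\cite{DKMO}]\label{dkmo}
For $t\in\{5,6,7\}$, every graph with minimum degree at least $t-1$ has a $K_t$ immersion.
\end{thm}

Seymour (see~\cite{DKMO}) showed that Theorem~\ref{dkmo} does not extend to $t=10$, and Collins and Heenehan~\cite{CH} showed that it extends to no $t\ge8$. For general $t$, DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{DDF} proved that minimum degree $200t$ forces a $K_t$ immersion. Dvo\v{r}\'ak and Yepremyan~\cite{DY} lowered this to $11t+7$ and asked whether minimum degree $t$ suffices. Gauthier, Le and Wollan~\cite{GLW} lowered it to $7t+7$, and proved that graphs with no $K_t$ immersion have chromatic number less than $3.54t+4$. Recently Dahlke~\cite{Dahlke} proved Conjecture~\ref{conj} for graphs with independence number two, and Deng and Wu~\cite{DW} extended this to strong immersions. For arbitrary graphs the known range has remained $t\le7$; see, for instance,~\cite{EM}. We prove the next case.

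\begin{thm}\label{main}
Every graph with no $K_8$ immersion is $7$-colorable.
\end{thm}

Our plan resembles the one Rolek and Song~\cite{RS} used for forbidden minors. An extremal theorem gives a vertex $x$ of small degree in a critical graph. A coloring in which the relevant neighbors of $x$ have distinct colors then yields Kempe chains, and these replace the edges missing from $N(x)$ without any appeal to connectivity. For immersions the Kempe chains handle degree seven, which is exactly where the examples of~\cite{CH} defeat degree arguments. The extremal theorem needed to reach degree seven was not available, and most of this paper is devoted to proving it.

\begin{thm}\label{degree}
Every graph with minimum degree at least eight has a $K_8$ immersion.
\end{thm}

By~\cite{CH}, eight cannot be replaced by seven. We prove Theorem~\ref{degree} in Section~\ref{sdegree} and deduce Theorem~\ref{main} in Section~\ref{smain}. Section~\ref{remarks} describes the limits of the method.

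\medskip
A graph is \emph{$t$-critical} if it has chromatic number $t$ and all its proper subgraphs are $(t-1)$-colorable. As in~\cite{RS}, a pair of distinct non-adjacent vertices is a \emph{missing edge}. The next lemma is the form that the Kempe-chain lemma of~\cite{RS} takes for immersions. In this form it is known (see~\cite{AL} and~\cite{CM}), and we include the short proof.

\begin{lem}\label{kempe}
If a $t$-critical graph $G$ has a vertex $x$ of degree $t-1$, then $G$ has a $K_t$ immersion.
\end{lem}

\begin{proof}
Color $G\less x$ with $t-1$ colors. The coloring does not extend to $x$, so $x$ has exactly one neighbor $x_i$ of each color $i$. For $i\ne j$ there is a path $P_{ij}$ from $x_i$ to $x_j$ using only the colors $i$ and $j$. Otherwise, interchanging these colors on the Kempe chain containing $x_i$ would free the color $i$ for $x$. The colors of the ends of an edge determine the only path $P_{ij}$ that can contain it. So these paths and the edges at $x$ form a $K_t$ immersion.
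\end{proof}

The proof of Theorem~\ref{degree} uses small cliques to route paths. Let $H$ be a multigraph on $V(K_n)$. We say that $K_n$ \emph{links} $H$ if $K_n$ has edge-disjoint paths, one joining the ends of each edge of $H$. This is the terminal-pairability problem of Csaba, Faudree, Gy\'arf\'as, Lehel and Schelp~\cite{CFGLS}. We prove the instances that we need.

In both proofs below, one edge of $H$ between each adjacent pair is routed along the corresponding edge of $K_n$. These edges of $K_n$ are \emph{used}, and the others are \emph{free}. A pair is \emph{heavy} if it has multiplicity at least two in $H$. It remains to route the additional edges of the heavy pairs along free edges.

\begin{lem}\label{small}
If $n\le5$ and $H$ has at most $n-1$ edges, then $K_n$ links $H$.
\end{lem}

\begin{proof}
Suppose $aa'$ is the only heavy pair, with multiplicity $\ell$. There are at most $n-1-\ell$ other edges, so at least $\ell-1$ vertices are joined to both $a$ and $a'$ by free edges, as required. If there are two heavy pairs, then $n=5$ and $H$ consists of two double edges. If these are disjoint, route both additional edges through the fifth vertex. If not, route them through the two isolated vertices of $H$, one each.
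\end{proof}

\begin{lem}\label{six}
Suppose every vertex of $H$ has degree at most three, except possibly one vertex $o$ of degree four. Then $K_6$ links $H$.
\end{lem}

\begin{proof}
Suppose first that $aa'$ is the only heavy pair, with multiplicity $\ell\in\{2,3\}$. At most $7-2\ell$ other edges of $H$ meet this pair. Hence at least $2\ell-3\ge \ell-1$ vertices are joined to both $a$ and $a'$ by free edges.

Next suppose two heavy pairs meet. They are double edges $oa$ and $ob$, and each of $a,b$ is on at most one further edge of $H$. Let $x,y,z$ be the other vertices. We may assume that $xy$ is the only other pair that can be heavy. We can route $oa$ and $ob$ along paths of length two through distinct vertices of $\{x,y,z\}$. This suffices if $xy$ is not heavy, or if $xy$ is double and $xz,yz$ are free. If $xy$ is triple, use $oxa$, $oyb$, $xzy$, and either $xbay$ or $xbzay$, according as $ab$ is free or not. So we may assume that $xy$ is double, $xz$ is used and $yb$ is free. Use $xby$ and $oxa$. If $zb$ is free, use $ozb$. Otherwise $ab$ is free, and we use $owab$, where $w\in\{y,z\}$ is chosen with $wa$ free.

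In the remaining case the vertices are $a,a',b,b',c,c'$, the pairs $aa'$ and $bb'$ are heavy, and $cc'$ is the only other pair that can be heavy. Let $C_{ab}$ be the $4$-cycle between $\{a,a'\}$ and $\{b,b'\}$, and let $r_{ab}$ be its number of used edges. Let $n_a+1$ be the multiplicity of $aa'$. We use the same notation for the other pairs. If $n_a+r_{ab}\le2$, then $C_{ab}$ \emph{serves} $aa'$: it contains $n_a$ edge-disjoint free paths from $a$ to $a'$. The degree condition gives
\[
2n_a+r_{ab}+r_{ac}\le4,\quad\text{or}\quad 2n_a+r_{ab}+r_{ac}\le5\ \text{ if } o\in\{a,a'\},
\]
and likewise for every heavy pair. Thus each heavy pair is served by at least one of its two cycles.

Assume that $cc'$ is not heavy. By symmetry $o\notin\{b,b'\}$. We are done if $C_{bc}$ serves $bb'$, so $n_b=1$, $r_{bc}=2$ and $r_{ab}=0$. Now $C_{ab}$ serves $aa'$, so we are also done if $bcb'$ or $bc'b'$ is free. Hence we may assume that $bc'$ and $b'c$ are free. If $n_a=1$ then $r_{ac}\le3$, and if $n_a=2$ then $r_{ac}\le1$. By symmetry we may therefore assume that $a'c$ is free, and that $ac'a'$ is free when $n_a=2$. Use $ab'a'$, $b'ca'b$ and, if $n_a=2$, also $ac'a'$.

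Finally assume that $cc'$ is heavy. If $r_{ab},r_{ac},r_{bc}\le1$, then every pair not containing $o$ is served by both of its cycles. One of the two cyclic assignments of cycles to pairs then works. So we may assume that $r_{ab}\ge2$ and $o\notin\{b,b'\}$. Then $r_{ab}=2$, $r_{bc}=0$, $n_a=n_b=1$ and $r_{ac}\le1$. Thus $C_{ac}$ serves $aa'$ and $C_{bc}$ serves $cc'$, and we are done if $bab'$ or $ba'b'$ is free. Hence we may assume that $ab'$ and $a'b$ are free. If $r_{ac}=1$, then $o\in\{a,a'\}$ and $n_c=1$, and by symmetry the used edge of $C_{ac}$ is at $a'$. Use $acba'$, $bc'ab'$, $cb'c'$ and, if $n_c=2$, also $ca'c'$.
\end{proof}

We also need Hall's theorem, K\H{o}nig's edge-coloring theorem for bipartite multigraphs, and the following form of the Gallai--Edmonds theorem; see~\cite{Diestel}. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

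\begin{thm}[Gallai, Edmonds]\label{ge}
Every graph $F$ has a set $S$ of vertices such that all components of $F\less S$ are factor-critical, and the number of these components exceeds $|S|$ by the number of vertices missed by a maximum matching of $F$.
\end{thm}

We close this section with some notation. The degree $d(v)$ counts parallel edges with multiplicity. A set $A$ is \emph{complete} to a set $B$ if every vertex of $A$ is adjacent to every vertex of $B$. To \emph{split off} edges $xv,vy$ with $x\ne y$ is to replace them by a new edge $xy$. A \emph{port} of $W\subseteq V(G)$ is an edge with exactly one end in $W$, called its \emph{inner end}. We write $G/W$ for the multigraph obtained by identifying $W$ to a single vertex, deleting loops and keeping parallel edges.

\section{Proof of Theorem~\ref{degree}: graphs with minimum degree eight}\label{sdegree}

We take two ideas from~\cite{DKMO} and~\cite{DDF}: parallel edges are allowed at one special vertex, and a vertex is removed by splitting off along a matching of missing edges in its neighborhood. Our induction differs in two ways. The special vertex may have any degree and is never a branch vertex, so that whole cliques can be contracted into it. Also, certain vertices of degree seven are allowed.

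A \emph{rooted multigraph} is a multigraph $G$ with a vertex $u$, the \emph{root}, such that $G\less u$ has no parallel edges. We write $X=V(G)\less\{u\}$. For $v\in X$, let $\sigma(v)$ be the number of edges between $u$ and $v$, and let $N(v)$ be the set of neighbors of $v$ in $X$. Let $U=\{v\in X:\sigma(v)>0\}$. By \emph{a $K_6$} we always mean a clique on six vertices of $X$. We call $G$ \emph{good} if it has a $K_8$ immersion with all branch vertices in $X$.

A set $W$ containing $u$ is a \emph{router} if, for every family of disjoint pairs of ports of $W$, there are edge-disjoint paths in $G[W]$, possibly trivial, joining the inner ends of each pair. The root of $G/W$ is the new vertex.

\begin{lem}\label{router}
Let $G$ be a rooted multigraph.
\begin{enumerate}
\item[(i)] If $|X|=8$ and every vertex of $X$ has degree at least seven, then $G$ is good.
\item[(ii)] If deleting edges and splitting off turn $G$ into a good rooted multigraph, then $G$ is good. The same holds if $G/W$ is good for a router $W$.
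\item[(iii)] A set $W\ni u$ is a router if $G[W]$ has edge-disjoint paths, one from the inner end of each port, that all end at one vertex. In particular, $\{u,v\}$ is a router if $\sigma(v)\ge d(v)/2$ or $\sigma(v)\ge d(u)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), each $v\in X$ is on at most $\sigma(v)$ missing edges of $X$, so all of them can be routed through $u$. In (ii), undoing a splitting turns edge-disjoint paths into edge-disjoint trails, and these contain paths with the same ends. The paths through the root of $G/W$ use disjoint pairs of ports, so they can be completed inside $W$. In (iii), concatenate the two paths of each pair and shorten the resulting trail to a path.
\end{proof}

A \emph{block} is a clique $B\subseteq X$ with $|B|\in\{1,2,3,6\}$ such that every $v\in B$ has $\sigma(v)\ge6-|B|$ and $d(v)\le9$, and at most one vertex of $B$ has degree nine. The small blocks are what is left of a block of size six when at least half of it is contracted into the root. We call $G$ \emph{admissible} if $|X|\ge8$, every vertex of $X$ has degree at least seven, and every vertex of $X$ of degree seven lies in a block.

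A graph with minimum degree at least eight is admissible with any vertex as its root. So Theorem~\ref{degree} follows from the next theorem.

\begin{thm}\label{rooted}
Every admissible rooted multigraph is good.
\end{thm}

\noindent{\bf Proof of Theorem~\ref{rooted}.}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum. By Lemma~\ref{router}(i), $|X|\ge9$. By Lemma~\ref{router}(ii), deleting edges, splitting off and contracting a router cannot produce a smaller admissible rooted multigraph, or one that satisfies Lemma~\ref{router}(i). We first show that

\claim{1}{every vertex of $X$ of degree seven lies in a block of size six.}

\begin{proof}
Suppose $z$ has degree seven and lies in a block $B$ with $|B|\le3$. Note that if a set $W\ni u$ is contracted and $B'$ is a block of size at most three, then $B'\less W$ is empty or is a block of $G/W$. If $\sigma(z)\ge4$, then $z$ is in no $K_6$, the set $\{u,z\}$ is a router, and $G/\{u,z\}$ is admissible, a contradiction. Hence $\sigma(z)=3$ and $B=\{z,s,t\}$, say with $d(s)\le d(t)$. We have $|N(z)|=4$, $|N(s)|\le5$ and $|N(t)|\le6$. It follows in turn that $z$, $s$ and $t$ lie in no $K_6$.

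Let $W=B\cup\{u\}$. The vertices $z,s,t$ are on at most $2,3,4$ ports of $W$, respectively, and each has at least three edges to $u$. A fourth port at $t$ can be led to $u$ along $tzu$. So $W$ is a router, and $G/W$ is admissible if $|X|\ge11$. Thus $|X|\le10$. If $|X|=10$, delete the edge $st$ in case $d(s)=8$. Then $\{u,z,s\}$ is a router, and Lemma~\ref{router}(i) applies after contracting it.

So $|X|=9$. If a vertex of $N(z)$ has degree at least eight, delete its edge to $z$. If instead $N(z)$ has a missing edge $xy$, split off $xz,zy$. Either operation makes $\{u,z\}$ a router, and Lemma~\ref{router}(i) applies after contracting it. Hence $J=N(z)\cup\{z\}$ is a clique of five vertices of degree seven. A vertex of $J\less B$ has at most four neighbors outside $B$, so it is in no $K_6$ and lies in a small block. Therefore $\sigma(v)\ge3$ for all $v\in J$, and there are no edges between $J$ and $X\less J$. Now any $v\in X\less J$ has $|N(v)|\le3$. So $\{u,v\}$ is a router and Lemma~\ref{router}(i) applies to $G/\{u,v\}$, a contradiction.
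\end{proof}

\claim{2}{Every vertex of $X$ has degree at most nine, and no two vertices of $X$ of degree nine are adjacent. The set $U$ is a clique. A vertex of $U$ has degree seven if it lies in a $K_6$, and degree eight otherwise.}

\begin{proof}
None of the following operations destroys a block of size six, so by (1) each of them would preserve admissibility. If $v\in U$ has degree at least nine, delete an edge $uv$. If $v\in X\less U$ has degree at least ten, then $N(v)$ has a missing edge $xy$, since $X$ contains no $K_8$; split off $xv,vy$. If two vertices of $X$ of degree nine are adjacent, delete the edge between them. As none of these operations is possible, every $K_6$ is a block.

Now if $v\in U$ has degree eight and lies in a $K_6$, delete an edge $uv$. If $xy$ is a missing edge of $U$, split off $xu,uy$. These operations are also impossible, and (2) follows.
\end{proof}

If two $K_6$'s share exactly $j\ge1$ vertices, then each shared vertex has degree at least $11-j$. By (2), \emph{two $K_6$'s that meet share at least three vertices}.

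If $v\in X$ is in no $K_6$, then $G/\{u,v\}$ is admissible. So by Lemma~\ref{router}(iii),

\claim{3}{if $v\in X$ lies in no $K_6$, then $\sigma(v)<d(v)/2$ and $\sigma(v)<d(u)/2$.}

We next show that

\claim{4}{$U\ne\emptyset$, and no vertex of $U$ lies in a $K_6$.}

\begin{proof}
Suppose not. We first find a $K_6$, say $K$, such that $|U\less K|\le1$ and at least half of the edges at $u$ go to $K$. If $U=\emptyset$, then a $K_6$ exists by (3), and any one will do. Otherwise let $K$ be a $K_6$ that meets $U$. By (2), a vertex of $K\cap U$ has at most one neighbor in $X\less K$. As $U$ is a clique, $U\less K$ has at most one vertex. Call it $c$, if it exists. Suppose $\sigma(c)>d(u)/2$. Then $\sigma(c)\ge2$, and $c$ lies in a $K_6$ by (3). Since $d(c)=7$, this $K_6$ contains all of $U$, and we take it as $K$ instead.

Lead each edge $uc$ to $K$ along its own edge from $u$ to $K$. Each vertex of $K$ has at most three edges leaving $K$, except possibly one vertex with four. By Lemma~\ref{six}, $K\cup\{u\}$ is a router. Let $Y=X\less K$ and $m=|Y|$. After $K\cup\{u\}$ is contracted, the part in $Y$ of every other $K_6$ is a block. So the contraction is admissible if $m\ge8$. Hence $3\le m\le7$, and we construct an immersion directly.

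Obtain $G'$ from $G$ by splitting off each edge $uc$ with an edge from $u$ to $K$, and then deleting $u$. Degrees in $Y$ are unchanged. For the rest of this proof, ports are ports of $K$ in $G'$. We have the following facts.
\begin{itemize}
\item Each vertex of $K$ is on at most three ports, except possibly one vertex on four.
\item Each vertex of $K\less U$ is on at least two ports, and no two of these are parallel.
\item Each vertex of $K\cap U$ is on at most two ports. It has at most one neighbor in $Y$, and this neighbor is $c$ if $c$ exists.
\end{itemize}
Let $p$ be the number of ports, and let $\mu$ be the number of missing edges of $Y$. Counting degrees in $Y$ gives
\[
m(8-m)+2\mu\le p\le19. \tag{$*$}
\]

We have $|K\less U|\ge8-m$. Indeed, each vertex of $Y\less U$ has at least $8-m$ neighbors in $K$, and if $c$ exists they all lie in $K\less U$. Suppose $c$ does not exist and $|K\less U|=8-m-j$ with $j\ge1$. Counting edges between $Y$ and $K\cap U$ gives $mj\le m+j-2$, which is false.

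Let $K_0$ be a set of $8-m$ vertices of $K\less U$, and let $R=K\less K_0$, so that $|R|=m-2$. Except in Case~2 below, we choose $K_0$ so that each of its vertices is on at least as many ports as each vertex of $R$. The branch vertices will be $T=K_0\cup Y$, and adjacent ones are joined by their edge.

There are no parallel edges within $T$, and each $y\in Y$ has degree at least seven. So for each $y\in Y$ we can assign distinct ports from $y$ to $R$ to the missing edges of $T$ at $y$. A missing edge of $Y$ then needs a path in $R$ between the inner ends of its two ports. For $k\in K_0$ and $r\in R$, let $\alpha_k(r)$ be the number of missing edges $ky$ whose port ends at $r$. One of these can be completed by the edge $rk$. Each further one needs a \emph{detour}, that is, a path in $R$ from $r$ to a vertex $r'$ with $\alpha_k(r')=0$, which is then followed by the edge $r'k$. The detours for a given $k$ must end at distinct vertices. It suffices to choose the detours and the $\mu$ paths so that they are edge-disjoint.

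\medskip\noindent\emph{Case 1: $m\le4$.}
If $m=3$, each vertex of $K_0$ is on at most one missing edge and $|R|=1$, so nothing is needed. Let $m=4$, so that $\mu\le1$ by $(*)$. If each vertex of $K_0$ is on at least three ports, there are no detours. Otherwise $p\le4+3+3+2+2+2=16$. By $(*)$, equality holds and $\mu=0$, and there is at most one detour. In both cases the edge of $R$ suffices.

\medskip\noindent\emph{Case 2: $m=5$, or $m=6$ and $\mu\ge1$.}
Here $Y$ contains no $K_6$. So by (1), each vertex of $Y$ of degree seven lies in a $K_6$ that shares at least three vertices with $K$. Hence every vertex of $Y$, whatever its degree, is on at least three ports. Some vertex of $Y$ of degree seven is on exactly three. For $m=5$ this follows from $p\le19$. For $m=6$ at most one vertex of $Y$ is on more than three ports, so one end of a missing edge of $Y$ will do.

Thus there is a $K_6$, say $K'$, such that $M=K\cap K'$ has three vertices. By (2), $M\cap U=\emptyset$, and at most one port joins $M$ to $Y'=Y\less K'$. Take $K_0\subseteq M$. Every missing edge of $T$ that meets $K_0$ has its other end in $Y'$.

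Choose three ports at each vertex of $Y'$, including the port to $M$ if there is one. Since $|Y'|\le3$, they form a bipartite multigraph of maximum degree three. By K\H{o}nig's theorem it has a proper edge-coloring with the three vertices of $M$ as colors. Name the colors so that the port to $M$, if any, is colored by its inner end. Assign to each missing edge $ky$, with $k\in K_0$, the port of color $k$ at $y$. Then there are no detours. By $(*)$ we have $\mu\le|R|-1$, so Lemma~\ref{small} gives the $\mu$ paths.

\medskip\noindent\emph{Case 3: $m=6$ and $\mu=0$.}
Let $K_0=\{k,k'\}$, and write $\alpha=\alpha_k$ and $\beta=\alpha_{k'}$. Suppose first that $k$ and $k'$ are both on at least three ports. Then each of $\alpha,\beta$ sums to at most three, and $\alpha+\beta\le3$ at each vertex of $R$. So the detours for $k$ all start at one vertex $r$, and those for $k'$ at another vertex $r'$. For each of $k,k'$ there are more possible end vertices than detours. Hence all detours can be distinct single edges other than $rr'$.

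Otherwise $\alpha+\beta\le2$ at each vertex of $R$, and each of $\alpha,\beta$ sums to at most four. Let $A=\{r:\alpha(r)=2\}$ and $B=\{r:\beta(r)=2\}$, say with $|A|\ge|B|$. Note that $\beta=0$ on $A$ and $\alpha=0$ on $B$. If $|A|=2$, then $\alpha=0$ on $R\less A$. Take the detours for $k$ from one perfect matching between $A$ and $R\less A$, and those for $k'$ from the other. If $|A|\le1$, there are at most two detours, and Lemma~\ref{small} applies.

\medskip\noindent\emph{Case 4: $m=7$.}
Let $K_0=\{k\}$. If $k$ is on at least three ports, then it is on at most four missing edges, and each vertex of $R$ is on at most three ports. In this case Lemma~\ref{six}, applied to $K$, completes all the paths at once. Otherwise every vertex of $K$ is on at most two ports. Then $p\le12$, so $\mu\le2$ by $(*)$. Also $\alpha_k\le2$ and $\alpha_k$ sums to five, so there are at most two detours. Fix their end vertices and apply Lemma~\ref{small} to $R$.

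\medskip
In every case $G$ is good, a contradiction.
\end{proof}

By (2), (3) and (4), $U$ is a clique with $3\le|U|\le5$, and every $b\in U$ has $d(b)=8$ and $\sigma(b)\le3$. Let $F_b$ be the graph on $N(b)$ whose edges are the missing edges of $N(b)$. It has $8-\sigma(b)$ vertices.

\claim{5}{For $b\in U$, the graph $F_b$ has no matching of size $4-\sigma(b)$.}

\begin{proof}
Otherwise split off $xb,by$ for every edge $xy$ of such a matching. Then $b$ has only $\sigma(b)$ edges to $X$, so $\{u,b\}$ is a router. By (4), contracting it gives an admissible rooted multigraph, a contradiction.
\end{proof}

Apply Theorem~\ref{ge} to $F_b$ to obtain a set $S_b$. By (5), $F_b\less S_b$ has at least $|S_b|+\sigma(b)+2$ components, all of odd order. It has at most four components, because $b$ is in no $K_6$. Let $Q_b$ consist of $b$ and the one-vertex components, and let $C_b$ be the union of the other components. Then $Q_b$ is a clique, $Q_b$ is complete to $C_b$, and $b$ has one of the following types.
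\begin{itemize}
\item[I.] $|Q_b|=4$, $C_b$ is an independent set of size three, and $|S_b|=2-\sigma(b)$.
\item[II.] $\sigma(b)=1$, $S_b=\emptyset$, $|Q_b|=3$ and $|C_b|=5$. Since $F_b[C_b]$ is factor-critical, $G[C_b]$ has no triangle and has maximum degree at most two.
\item[III.] $\sigma(b)=1$, $S_b=\emptyset$, $|Q_b|=2$ and $G[C_b]=K_{3,3}$.
\end{itemize}

\claim{6}{Let $b\in U$ have $\sigma(b)$ maximum, and let $a\in C_b\cap U$. Then $b$ has type I or III, and $a$ has two neighbors $s,s'\in X\less(Q_b\cup C_b)$ that are complete to $Q_b\less\{b\}$. Moreover, $Q_b\cap U=\{b\}$.}

\begin{proof}
Let $O=N(a)\less(Q_b\cup C_b)$. Suppose $b$ has type I. Then $|O|=4-\sigma(a)\le3$. By (5), $F_a$ has no matching of $O$ into $Q_b$. By Hall's theorem there is a non-empty set $O'\subseteq O$ such that at least $5-|O'|$ vertices of $Q_b$ are complete to $O'$. If $|O'|=1$, then $Q_b\cup\{a\}\cup O'$ is a $K_6$, contrary to (4). If $|O'|=3$, then two vertices of $Q_b$ have degree at least nine, contrary to (2). So $|O'|=2$. The three vertices complete to $O'$ have at least eight neighbors in $X$. Hence they are not in $U$, and they form $Q_b\less\{b\}$.

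In types II and III we have $\sigma(a)=1$, and $b$ has no neighbor in $O$. Suppose $b$ has type II, and let $Q_b=\{b,q,q'\}$ with $d(q)\le8$. Then $q$ has at most one neighbor in $O$, and $q'$ has at most two. If $|O|\ge3$, then $F_a$ has a matching of $Q_b$ into $O$. Otherwise $|O|=2$ and $a$ has two neighbors in $C_b$. These are non-adjacent, and $F_a$ also has a matching of $\{b,q\}$ into $O$. Both outcomes contradict (5).

Suppose $b$ has type III, and let $Q_b=\{b,q\}$. Then $|O|=2$, and $N(a)\cap C_b$ contains a missing edge. By (5), $F_a$ has no matching of $Q_b$ into $O$. So $q$ is complete to $O$. It has nine neighbors in $X$, and so $q\notin U$.
\end{proof}

Let $Y=X\less U$. For $v\in U$, let $I_v$ be the set of missing edges of $N(v)\cap Y$.

\claim{7}{There are distinct $v_1,v_2,v_3\in U$ and distinct missing edges $e_i\in I_{v_i}$ for $i=1,2,3$. If $|U|\ge4$, then $e_1,e_2,e_3$ can be chosen to form a triangle.}

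\begin{proof}
Let $b\in U$ have $\sigma(b)$ maximum, and suppose first that $\sigma(b)=2$ or $|U|\ge4$. The clique $U$ has at most $3-\sigma(b)$ vertices in $C_b\cup S_b$, so $|Q_b\cap U|\ge2$. By (6), $U\subseteq Q_b\cup S_b$. Hence $b$ has type I and $|Q_b\cap U|\ge3$. Take three vertices of $Q_b\cap U$ and the three missing edges of $C_b$.

So we may assume that $U=\{a,b,c\}$ and $\sigma=1$ on $U$. Then (6) applies to every vertex of $U$. We are done if $I_a,I_b,I_c$ all have at least three elements, so assume $|I_b|\le2$. Then $C_b$ meets $U$, say $a\in C_b$. Let $s,s'$ be as in (6).

Suppose $b$ has type III, with $Q_b=\{b,q\}$. By (6), $c\in C_b$, so the two sides of $C_b$ are $\{a,x,y\}$ and $\{c,x',y'\}$, say. The only neighbors of $q$ outside $Q_b\cup C_b$ are $s$ and $s'$. By (6) with $c$ in place of $a$, both are adjacent to $c$. If $s'x'$ were missing, then $s'x'$, $cy'$ and $bs$ would form a matching in $F_a$, contrary to (5). By symmetry, $\{s,s'\}$ is complete to $\{x,y,x',y'\}$. Now $b,q,s,s',x,y,x',y'$ are the branch vertices of a $K_8$ immersion. It consists of single edges and the paths
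\[
xcy,\qquad x'ay',\qquad bas,\qquad bcs',\qquad scas'.
\]
This is a contradiction.

Thus $b$ has type I. Let $C_b=\{a,x,y\}$ and $P=Q_b\less\{b\}$. By (6), $P\subseteq Y$ and $S_b=\{c\}$. Neither $Q_b\cup\{a,c\}$ nor $P\cup\{a,s,s'\}$ is a $K_6$, so $c\notin\{s,s'\}$ and $ss'$ is missing. Hence $xy\in I_b$ and $ss'\in I_a$ are distinct, and we are done if $|I_c|\ge3$.

Suppose $|I_c|\le2$. The argument just given for $b$ shows that $c$ has type I, that $C_c$ contains $a$ or $b$, and that $Q_c\less\{c\}$ is a triangle in $Y$. This triangle lies in $N(a)\cap Y=P\cup\{s,s'\}$ or in $N(b)\cap Y=P\cup\{x,y\}$, so it contains two vertices of $P$. Each of them has six neighbors in $Q_b\cup C_b$ and is also adjacent to $s$, $s'$ and $c$. This contradicts (2).
\end{proof}

For $i=1,2,3$, split off the two edges from $v_i$ to the ends of $e_i$. Call the resulting rooted multigraph $G^*$, and let $W=U\cup\{u\}$. The vertices of $W$ are pairwise adjacent, and $u$ is on no port of $W$. In $G^*$, the numbers of ports at the vertices of $U$ are at most
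\[
(3,3,3),\qquad (4,2,2,2),\qquad (3,3,1,1,1)
\]
for $|U|=3,4,5$, respectively.

We check that $W$ is a router of $G^*$. Given disjoint pairs of ports, let $H$ have an edge between the inner ends of each pair whose inner ends are distinct. If $|U|=5$, apply Lemma~\ref{six}. If $|U|\le4$ and $H$ has at most $|U|$ edges, apply Lemma~\ref{small}. Otherwise $H$ has exactly $|U|+1$ edges. The degree bounds then force the heavy pairs of $H$ to be disjoint double edges, and we route their second copies through $u$.

The set $W$ has at most ten ports in $G^*$, and degrees in $Y$ are unchanged. So $|Y|(8-|Y|)\le10$. As $|Y|\ge4$, we get $|Y|\ge7$.

Suppose $|Y|=7$. Since there are fewer than fourteen ports, some vertex of $Y$ has degree seven. By (1) and (4), $Y$ consists of a $K_6$ of $G$ and one more vertex $y$. All of $e_1,e_2,e_3$ are then incident with $y$. They do not form a triangle, so $|U|=3$ by (7). But then $d(y)\le3+3$, a contradiction.

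Hence $|Y|\ge8$. Every $K_6$ of $G$ lies in $Y$, so $G^*/W$ is admissible. This final contradiction proves Theorem~\ref{rooted}, and with it Theorem~\ref{degree}. \qed

\section{Proof of Theorem~\ref{main}: coloring $K_8$-immersion free graphs}\label{smain}

Let $G$ be a graph that is not $7$-colorable, and let $G'$ be an $8$-critical subgraph of $G$. Every vertex of $G'$ has degree at least seven. If some vertex has degree exactly seven, then $G'$ has a $K_8$ immersion by Lemma~\ref{kempe}. Otherwise $G'$ has a $K_8$ immersion by Theorem~\ref{degree}. \qed

\section{Concluding Remarks}\label{remarks}

Theorem~\ref{degree} shows that graphs with no $K_8$ immersion are $7$-degenerate, and hence $8$-choosable. Lemma~\ref{kempe} saves the last color for ordinary colorings only.

We have not proved the strong form of Theorem~\ref{main} conjectured by Lescure and Meyniel. The immersion in Lemma~\ref{kempe} is strong. In the proof of (2), however, we split off edges at a vertex of large degree, and that vertex may later become a branch vertex.

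By Lemma~\ref{kempe}, the case $t=9$ of Conjecture~\ref{conj} would follow if minimum degree nine forced a $K_9$ immersion. Our argument does not extend directly to this case. A $K_6$ whose vertices have degree nine has four ports at each vertex. Twelve paths may then have to cross a cut of $K_6$ that has only nine edges, so the analogue of Lemma~\ref{six} is false.

\end{document}
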